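\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\HQ}{H_{\mathrm{QED}}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Optical Lattice Hamiltonians for Quantum Electrodynamics with an Exact Magnetic Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Bose-Fermi mixture with only two-body interactions can reproduce lattice quantum electrodynamics (QED), including dynamical fermions and the magnetic energy, without any expansion in the couplings. An auxiliary atom circulates around each plaquette, and a density interaction turns each single step of this atom into a complete plaquette operator. In the limit of large link condensates the mapping is an operator identity in any dimension, and with $2S$ atoms per link the error in local observables is $O(1/S^2)$, independent of the size of the system. In 2+1 dimensions the model has no superfluous states, its monopole operator is an atomic density, and longer orbits for the auxiliary atom give the thermodynamics of noncompact QED.
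\end{abstract}
\maketitle

\section{Introduction}

Quantum electrodynamics in two and three spatial dimensions owes much of its structure to the magnetic field. The magnetic energy allows photons to propagate, and its coefficient must be large if a lattice model is to approach the continuum. In the planar theory (QED3) it also sets the cost of the monopoles responsible for confinement \cite{polyakov}. On a lattice this energy is a product of all the link operators around a plaquette \cite{ks}. Since atoms collide in pairs, it is the hardest part of the theory to build in a cold gas.

Kapit and Mueller \cite{km} proposed emulating QED with Bose-Fermi mixtures, using phonons for the components of the vector potential in the Feynman gauge. Their correspondence concerns thermodynamics at long wavelengths, and it has neither an exact gauge symmetry nor an error estimate. Later proposals used Hamiltonian lattice gauge theory, which gives access to real time \cite{zr,banerjee,zcrprl}. Spin-changing collisions can make Gauss's law exact \cite{zcr,kasper}, and a building block of this kind has been demonstrated \cite{mil}.

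The magnetic term has remained an obstacle. In proposals with dynamical matter it is usually generated by virtual processes. In the loop method of Zohar, Cirac and Reznik \cite{zcr}, an auxiliary particle with hopping $\epsilon$ and detuning $\Delta\gg\epsilon$ produces a plaquette coupling of order $\epsilon^4/\Delta^3$, and a recent circuit proposal also reaches it at fourth order \cite{alcaine}. Such a term becomes weaker as it is made more accurate. Recent large-scale cold atom designs leave it out \cite{majcen,orlando}. Direct constructions have been given for the pure gauge theory. Ott \textit{et al.}\ \cite{ott} use a collision among four link modes, with static charges and a residual density interaction, and there are schemes for Rydberg and Josephson arrays \cite{celi,pardo}.

Here we give a two-body Hamiltonian in which both the magnetic term and the coupling to fermions appear at first order, with no corrections at any higher order. It requires no energy penalty or periodic drive, and it works at every coupling and in every dimension. Its only approximation is the finite number of atoms on a link, whose effect we bound uniformly in the volume. To our knowledge this is the first exact construction of this kind with dynamical charges.

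The idea of letting a particle circulate around a plaquette is not ours. Besides the loop method, it underlies the $\Z_2$ scheme of Homeier \textit{et al.}\ \cite{homeier} and the nonperturbative gadget of Ocko and Yoshida \cite{ocko}, who add compensating terms to reproduce commuting topological Hamiltonians. In QED the electric and magnetic energies do not commute, and a partly completed orbit changes the electric energy. Our new step is to redefine the electric field so that a fraction of an orbit counts as the same fraction of a \emph{closed} flux loop. The intermediate states of the orbit, which are virtual in the loop method, then become physical states of the gauge theory.

As a consequence, the smallest flux loop carries a fraction $1/q$ of the fermion charge, with $q\geq3$. The theory we obtain is thus the Kogut-Susskind theory with matter of charge $q$. As $q$ grows it interpolates between the usual compact theory and the noncompact one considered in Ref.~\cite{km}.

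Section \ref{sectarget} defines this theory. In section \ref{secmodel} we present the atomic model, prove the equivalence, bound the corrections and describe some observables. Section \ref{secother} treats other dimensions, and section \ref{seccon} concludes.

\section{Lattice QED and Gauss's Law}\label{sectarget}

Consider a finite connected lattice with vertices $x$, oriented links $l=(x,y)$ and plaquettes $p$, each of which is a simple closed loop. We identify $l$ with the link field that equals one on $l$ and zero elsewhere. We write $\partial p$ for the oriented sum of the links around $p$, and $\dv$ for the net outflow from a vertex. We assume the lattice is simply connected, so that every integer link field without divergence is an integer combination of the $\partial p$. Open boxes of the triangular, square and cubic lattices are examples.

Fix an integer $q$ no smaller than the number of links in any plaquette. Our target is
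\begin{equation}\label{HQ}
\HQ=\frac{\kappa}{2}\sum_l \cE_l^2-2K\sum_p\cos\frac{B_p}{q}
+\sum_{l=(x,y)}\left(e^{iA_l}\psi_y^\dagger t_l\psi_x+\hc\right)+\sum_x v_x .
\end{equation}
The vector potential $A_l$ has period $2\pi q$, the electric field $\cE_l=-i\partial/\partial A_l$ takes values in $\Z/q$, and $B_p=A\cdot\partial p$ is the flux through $p$. The couplings $\kappa$ and $K$ are positive. The field $\psi_x$ may have several flavors, $t_l$ is an arbitrary hopping matrix, and $v_x$ is a one- or two-body on-site term that conserves $n_x=\psi_x^\dagger\psi_x$. Physical states obey Gauss's law,
\begin{equation}\label{gauss}
(\dv\cE)_x+n_x=\nu_x ,
\end{equation}
where the background $\nu_x$ is an integer between zero and the number of flavors.

In the variables $A/q$ and $q\cE$, Eq.~(\ref{HQ}) is the Kogut-Susskind Hamiltonian \cite{ks} with matter of charge $q$ \cite{fs}. Without fermions it is ordinary compact QED. With $\sigma=2K/q^2$, the magnetic energy of a plaquette is $\sigma\Phi_q(B)$ up to a constant, where $\Phi_q(B)=q^2[1-\cos(B/q)]$ satisfies
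\begin{equation}\label{Phi}
\max\left\{\frac{B^2}{2}-\frac{B^4}{24q^2},\ \frac{2B^2}{\pi^2}\right\}\leq\Phi_q(B)\leq\frac{B^2}{2}
\qquad (|B|\leq\pi q).
\end{equation}
The leading departure from the Maxwell energy is therefore $q^2$ times smaller than in the theory with unit charges.

\section{2+1 Dimensional Optical Lattice QED}\label{secmodel}

Our main application is to planar lattices. The derivations of sections \ref{secring} and \ref{secfinite} hold in any dimension, except where planarity is stated.

\subsection{Ring Implementation}\label{secring}

We use three kinds of atoms. The fermions $\psi_x$ sit on the vertices. Each link $l=(x,y)$ holds $2S$ bosons, with $S$ an integer, in two modes $b_{lx}$ and $b_{ly}$. As in Refs.~\cite{zcr,kasper}, we define
\begin{equation}
E_l=\tfrac12\left(b_{lx}^\dagger b_{lx}-b_{ly}^\dagger b_{ly}\right),\qquad
u_l=\frac{b_{lx}^\dagger b_{ly}}{\sqrt{S(S+1)}} .
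\end{equation}
Each plaquette holds $m$ further bosons on a ring of $q$ modes $\chi_{p,s}$, $s\in\Z_q$. The simplest case is $m=1$. Mode $s$ is located at a corner $x_s$ of $p$, and the walk $x_0,x_1,\dots,x_q=x_0$ goes once around $p$. We write $\gamma_{p,s}=\pm l$ if the step $s\to s+1$ crosses $l$ forwards or backwards. If $q$ exceeds the perimeter, some steps stay at the same corner, and for these idle steps $\gamma_{p,s}=0$. In all cases $\sum_s\gamma_{p,s}=\partial p$.

We do not identify $E$ with the electric field. Instead we set
\begin{equation}\label{shift}
\cE=E+\sum_{p}\sum_{s=0}^{q-1} f_p(s)\,\chi_{p,s}^\dagger\chi_{p,s},\qquad
f_p(s)=\frac{s}{q}\,\partial p-\sum_{j<s}\gamma_{p,j}.
\end{equation}
The link field $f_p(s)$ is supported on $p$, and its components are smaller than one in magnitude. The atomic Hamiltonian is
\begin{equation}\label{HS}
H_S=\frac{\kappa}{2}\sum_l\cE_l^2
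-J\sum_{p,s}\left(u^{\gamma_{p,s}}\chi_{p,s+1}^\dagger\chi_{p,s}+\hc\right)
+\sum_{l=(x,y)}\left(u_l\,\psi_y^\dagger t_l\psi_x+\hc\right)+\sum_xv_x ,
\end{equation}
where $u^\gamma$ means $u_l$, $u_l^\dagger$ or $1$ for $\gamma=l$, $-l$ or $0$. Since $\cE_l$ is linear in the occupation numbers, the first term is a density-density interaction. The next two describe a ring atom or a fermion exchanging its vertex label with one link boson, or plain tunneling on an idle step. No term involves more than two atoms or more than one link condensate.

Every term conserves the total number $N_x$ of atoms carrying the label $x$. From Eq.~(\ref{shift}), $(\dv f_p(s))_x=\delta_{x,x_s}-\delta_{x,x_0}$, so $N_x$ equals $(\dv\cE)_x+n_x$ plus a constant. Gauss's law is therefore a matter of loading the right number of atoms. We work in that sector from now on.

As $S\to\infty$, $u_l$ becomes the unitary operator $U_l$ that raises $E_l\in\Z$ by one. Let $H_\infty$ be Eq.~(\ref{HS}) with $U_l$ in place of $u_l$. We will now construct an isometry $V$, from the physical states of QED to atomic states, such that
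\begin{equation}\label{main}
H_\infty V=V\HQ,\qquad K=mJ,
\end{equation}
for all values of the couplings. We will also show that $V$ is unitary on a planar lattice with $m=1$.

Label the ring atoms by $\alpha$, with plaquette $p(\alpha)$ and position $s_\alpha$. The ring term is $-J\sum_\alpha(W_\alpha+W_\alpha^\dagger)$, where
\begin{equation}
W_\alpha=\sum_s U^{\gamma_{p(\alpha),s}}\,\ket{s+1}\!\bra{s}_\alpha .
\end{equation}
The definition of $f_p$ gives
\begin{equation}\label{key}
\gamma_{p,s}+f_p(s+1)-f_p(s)=\partial p/q .
\end{equation}
This includes the step from $q-1$ back to $0$, because $f_p(q)=f_p(0)=0$. The left side is the change in $\cE$ when the atom advances. Thus $W_\alpha$ adds the closed loop $\partial p/q$ to $\cE$, wherever the atom happens to be.

A basis state $(E,\mathbf{s})$ may equally be labeled by $(\cE,\mathbf{s})$, with each $\cE_l\in\Z/q$. The only restriction is that $E$ be an integer field, which reads
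\begin{equation}\label{congr}
\sum_\alpha s_\alpha\,\partial p(\alpha)\equiv q\cE \pmod q .
\end{equation}
In these labels, with $\mathbf{e}_\alpha$ a unit vector,
\begin{equation}\label{action}
W_\alpha\ket{\cE,\mathbf{s}}=\ket{\cE+\partial p(\alpha)/q,\ \mathbf{s}+\mathbf{e}_\alpha},\qquad
U_l\ket{\cE,\mathbf{s}}=\ket{\cE+l,\ \mathbf{s}} .
\end{equation}

Let $\cS(\cE)$ be the set of solutions $\mathbf{s}$ of Eq.~(\ref{congr}). It is nonempty for every field that obeys Gauss's law. Indeed, such a field has integer divergence with zero sum, so on a connected lattice there is an integer field $\cE^0$ with the same divergence. Then $q(\cE-\cE^0)$ is an integer field without divergence, and hence an integer combination of the $\partial p$. Its coefficients provide a solution. Since Eq.~(\ref{congr}) is linear, $\cS(\cE)$ is a coset of the group $\cZ=\cS(0)$, and
\begin{equation}\label{cosets}
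\cS(\cE+l)=\cS(\cE),\qquad \cS(\cE+\partial p(\alpha)/q)=\cS(\cE)+\mathbf{e}_\alpha .
\end{equation}

For each physical basis state, with fermion configuration $n$, we define
\begin{equation}\label{V}
V\ket{\cE,n}=|\cZ|^{-1/2}\sum_{\mathbf{s}\in\cS(\cE)}\ket{\cE,\mathbf{s},n}.
\end{equation}
These vectors are orthonormal. They are also symmetric under exchange of atoms on the same ring, so they are legitimate bosonic states. Equations (\ref{action}) and (\ref{cosets}) give
\begin{equation}\label{dict}
W_\alpha V=Ve^{iB_{p(\alpha)}/q},\qquad
U_l\,\psi_y^\dagger t_l\psi_x V=Ve^{iA_l}\psi_y^\dagger t_l\psi_x ,
\end{equation}
and the same holds for the reverse moves. The operators $\cE_l$ and $v_x$ pass through $V$ unchanged. Adding the terms of Eq.~(\ref{HS}) proves Eq.~(\ref{main}).

Now let the lattice be planar, with all plaquettes oriented counterclockwise, and let $m=1$. For $\cE=0$, Eq.~(\ref{congr}) says that $s_p$ agrees on neighboring plaquettes and vanishes on those at the boundary. Hence $\cZ=\{0\}$, and $V$ is a bijection between basis states. In this case $H_\infty$ and $\HQ$ have the same complete spectrum, thermodynamics and dynamics. Every electric configuration of QED is a product of atomic Fock states.

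The mechanism can also be seen at fixed $A$. The ring state $\sum_se^{-if_p(s)\cdot A}\ket{s}$ is an eigenstate of $W$ with eigenvalue $e^{iB_p/q}$, and it is annihilated by $-i\partial/\partial A+f_p(s)$. The shift in Eq.~(\ref{shift}) thus removes all nonadiabatic corrections to the motion of the ring atom.

For $m>1$, Eq.~(\ref{main}) multiplies the magnetic coupling by exactly $m$. Weak coupling, $K\gg\|t_l\|\gg\kappa$, can then be reached without making the ring collisions stronger than those of the fermions. The price is that the initial state must lie in the range of $V$, which is now a proper invariant subspace.

\subsection{Triangular Lattice}\label{sectri}

On the square lattice we may take $q=4$, and the density interactions then reach across one plaquette. The triangular lattice with $q=3$ is simpler. On the first link of a ring, $f_p$ takes the values $0,-\frac23,-\frac13$. On the second it takes $0,\frac13,-\frac13$, and on the third $0,\frac13,\frac23$. In each case we can write
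\begin{equation}\label{tri}
\cE_{xy}=E_{xy}+\frac13\sum_{p\ni xy}\left(n_{p,x}-n_{p,y}\right)+\theta_{xy},
\end{equation}
where $n_{p,x}$ counts the atoms of ring $p$ at corner $x$. The constant $\theta_{xy}$ only adds one-body potentials. The mode at the far corner has dropped out, so the whole Hamiltonian is a sum of terms that each act on one bond and its two ends. The electric energy couples only modes that already take part in the exchange collisions on that bond. The lattice has three sublattices, and three internal states suffice to distinguish the labels of neighboring vertices.

Dirac fermions require no artificial flux. We give the fermions a real hopping $t$ on the bonds between sublattices 1 and 2, which form a honeycomb. Two flavors are half filled if $\nu_x=1$ on these sites and $\nu_x=0$ on sublattice 3, which is left empty. For bond length $\ell$ the Fermi velocity is $3t\ell/2$. In the harmonic approximation the free gauge field obeys $\ddot B_p=-\kappa\sigma\sum_{p'}(B_p-B_{p'})$, where $p'$ runs over the three neighbors of $p$. These lie at displacements $\mathbf{d}_j$ of length $\ell/\sqrt3$, so the single gapless branch has
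\begin{equation}
\Omega_{\mathbf{k}}^2=\kappa\sigma\Big(3-\Big|\sum_je^{i\mathbf{k}\cdot\mathbf{d}_j}\Big|\Big)\simeq\kappa\sigma\,k^2\ell^2/4 .
\end{equation}
The bare velocities of light and of the fermions agree when $\kappa\sigma=9t^2$.

\subsection{Finite Condensates}\label{secfinite}

We now bound the difference between $H_S$ and $H_\infty$. Write $H_\infty=H_0+\sum_lh_l$, where $H_0$ contains the electric and on-site terms, all of which commute. The term $h_l$ contains the collisions $U_lX_l+\hc$ on link $l$, where $X_l$ acts on ring atoms and fermions. Each idle step is included in $h_l$ for one link of its plaquette. We choose $\lambda$ so that $\|X_l\|\leq\lambda$ and $\|h_l\|\leq2\lambda$. If a link borders at most $r$ plaquettes and there are no idle steps, we may take $\lambda=rK+\max_l\|t_l\|_1$, with $\|\cdot\|_1$ the trace norm. Our small parameter is
\begin{equation}
\eta=\frac{2\lambda}{S(S+1)} .
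\end{equation}

The matrix elements of a spin give $u_l=U_l[1-g(E_l)]$, with
\begin{equation}
g(E)=1-\sqrt{1-\frac{E(E+1)}{S(S+1)}}\qquad(-S-1\leq E\leq S).
\end{equation}
Setting $g=1$ elsewhere extends $H_S$ to all integers $E_l$, and leaves the atomic subspace $|E_l|\leq S$ invariant. For every integer $E$ we have $0\leq g(E)\leq E(E+1)/S(S+1)$. The difference of the Hamiltonians is
\begin{equation}\label{D}
H_S-H_\infty=\sum_lD_l,\qquad D_l=-U_l\,g(E_l)X_l-U_l^\dagger\, g(E_l-1)X_l^\dagger .
\end{equation}

\subsubsection{Spectrum and Thermodynamics}

Every atomic energy level lies between the corresponding levels of $H_\infty$ at two nearby values of the electric coupling. Let $\varepsilon_j(\kappa,\Lambda)$ be the $j$th level of $H_\infty$ with the usual cutoff $|\cE_l|\leq\Lambda$, taken to be infinite if there are fewer than $j$ states. For a planar lattice with $m=1$ these are the levels of $\HQ$ with that cutoff. If $4\eta<\kappa$ and $S>mr$, the levels $\varepsilon_j^S$ of $H_S$ on a lattice of $N_L$ links obey
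\begin{equation}\label{bracket}
\varepsilon_j(\kappa-4\eta,\infty)-c\ \leq\ \varepsilon_j^S\ \leq\ \varepsilon_j(\kappa+4\eta,S-mr)+c,
\qquad c=2\eta\,(mr)^2N_L .
\end{equation}

To prove this, note that $X_l$ commutes with $U_l$ and $E_l$. In any state the Cauchy-Schwarz inequality gives
\begin{equation}
|\avg{D_l}|\leq2\lambda\avg{g(E_l-1)}^{1/2}\avg{g(E_l)}^{1/2}
\leq\lambda\avg{g(E_l-1)+g(E_l)}\leq\eta\avg{E_l^2}.
\end{equation}
Since $|E_l-\cE_l|\leq mr$, we have $E_l^2\leq2\cE_l^2+2(mr)^2$. Therefore
\begin{equation}
H_\infty(\kappa-4\eta)-c\leq H_S\leq H_\infty(\kappa+4\eta)+c .
\end{equation}
The atomic subspace is contained in the full space, and it contains all states with $|\cE_l|\leq S-mr$. The min-max principle then gives Eq.~(\ref{bracket}). Summing Boltzmann factors shows that the free energy obeys the same two bounds at every temperature.

The remaining cutoff in Eq.~(\ref{bracket}) can be removed after the infinite volume limit. Take $m=1$, periodic couplings and backgrounds, and planar boxes of whole unit cells whose side doubles at each step. Let $F_i(\kappa,\Lambda)$ be the free energy per site of $\HQ$ in the $i$th box. Restricting to states with $\cE=0$ on the links joining the four sub-boxes can only raise the free energy. It also factorizes Gauss's law and removes every term that couples the sub-boxes, since each of these changes the field on such a link. Hence $F_{i+1}\leq F_i$.

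Each $F_i$ also decreases to $F_i(\kappa,\infty)$ as $\Lambda\to\infty$, and dropping Gauss's law gives a lower bound independent of $i$ and $\Lambda$. Both limits are thus infima, and they commute. The limiting function $F(\kappa)$ is finite and concave for $\kappa>0$, so it is continuous. Since all the $F_i$ increase with $\kappa$, we may replace $4\eta$ in Eq.~(\ref{bracket}) by any fixed small number once $S$ is large. It follows that the upper and lower infinite volume limits of the atomic free energy per site both tend to $F(\kappa)$ as $S\to\infty$. We do not obtain a rate for this last step. Quantitative studies of the electric cutoff can be found in Refs.~\cite{tong,ciavarella,fang}.

\subsubsection{Real Time Dynamics}

For dynamics we obtain a rate against the theory with no cutoff. Let $O$ be a bounded local observable, even in the fermions. Let the initial atomic state satisfy $\avg{E_l^4}\leq a^4$ on every link. We will show that its evolutions under $H_S$ and $H_\infty$ obey
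\begin{equation}\label{dyn}
\left|\avg{O(\tau)}_S-\avg{O(\tau)}_\infty\right|\leq4\|O\|\,\eta\tau\,(a+1+2\lambda\tau)^2\,\cN(\tau).
\end{equation}
Here $\cN(\tau)$, defined in Eq.~(\ref{N}), is the volume of a light cone. On a regular lattice in $d$ dimensions it is at most $C(1+\lambda\tau)^d$, where $C$ depends only on the type of lattice and the support of $O$. For states in the range of $V$, the second expectation value is that of QED, by Eqs.~(\ref{main}) and (\ref{dict}). The proof combines a moment estimate with a Lieb-Robinson argument \cite{lr,nrss}, in the manner of Ref.~\cite{trivedi}.

We first show that $D_l$ stays small on the evolving atomic state $\Psi(\tau)$, which we may take to be pure by adding a spectator system. We have $\|u_l\|\leq1$, $[E_l,u_l]=u_l$ and $[E_l^2,u_l]=u_l(2E_l+1)$. The norm $\|Q\Psi\|$ of any operator $Q$ grows at a rate of at most $\|[H_S,Q]\Psi\|$. Thus $\|E_l\Psi\|$ grows at a rate of at most $2\lambda$, and $\|E_l^2\Psi\|$ at a rate of at most $\lambda(4\|E_l\Psi\|+2)$. With $y=a+2\lambda\tau$, integration gives $\|E_l\Psi\|\leq y$ and $\|E_l^2\Psi\|\leq y^2+y$. Equation (\ref{D}) then yields
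\begin{equation}\label{Dsmall}
\|D_l\Psi(\tau)\|\leq\eta\left(\|E_l^2\Psi\|+\|E_l\Psi\|\right)\leq\eta\,(y+1)^2 .
\end{equation}

We next show that only nearby links matter. Let $\Sigma_l$ consist of link $l$, the rings bordering it and the fermions at its ends. Both $h_l$ and $D_l$ act on $\Sigma_l$. Let $\Sigma_l^+$ be $\Sigma_l$ together with the supports of all terms of $H_0$ that meet it. Because these terms commute, an even operator on $\Sigma_l$ evolved with $H_0$ stays in $\Sigma_l^+$ for all time. We write $l'\sim l$ if $\Sigma_{l'}$ meets $\Sigma_l^+$, and let $z$ bound the number of such $l'$. We set $d_l=0$ if $\Sigma_l^+$ meets the support of $O$. Otherwise $d_l$ is the least number of steps $\sim$ from $l$ to a link of that kind.

Let $O(\tau)$ be the Heisenberg operator for $H_\infty$. For $d_l>0$, let $O_l(\tau)$ be the one for $H_\infty-\sum_{l'\sim l}h_{l'}$, and for $d_l=0$ set $O_l=0$. The reduced Hamiltonian evolves even operators on $\Sigma_l$ exactly as $H_0$ does. It follows that $O_l(\tau)$ commutes with all of them. With $\Delta_l(\tau)=\|O(\tau)-O_l(\tau)\|$, we therefore have $\|[h_l,O(\tau)]\|\leq4\lambda\Delta_l(\tau)$. For $d_l>0$, Duhamel's formula gives
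\begin{equation}
\Delta_l(\tau)\leq\sum_{l'\sim l}\int_0^\tau\|[h_{l'},O(\tau')]\|\,d\tau'
\leq4\lambda\sum_{l'\sim l}\int_0^\tau\Delta_{l'}(\tau')\,d\tau' .
\end{equation}
We can iterate this $d_l$ times, starting from $\Delta_l\leq2\|O\|$. The result is $\sum_l\Delta_l(\tau)\leq2\|O\|\cN(\tau)$, with
\begin{equation}\label{N}
\cN(\tau)=\sum_l\min\left\{1,\frac{(4\lambda z\tau)^{d_l}}{d_l!}\right\}.
\end{equation}
Terms with $d_l\geq8e\lambda z\tau$ are at most $2^{-d_l}$, which gives the stated polynomial bound on $\cN$.

Finally, we differentiate $\bra{\Psi(\tau')}O(\tau-\tau')\ket{\Psi(\tau')}$ with respect to $\tau'$ and integrate:
\begin{equation}
\avg{O(\tau)}_S-\avg{O(\tau)}_\infty
=i\sum_l\int_0^\tau\bra{\Psi(\tau')}\,[D_l,\,O(\tau-\tau')-O_l(\tau-\tau')]\,\ket{\Psi(\tau')}\,d\tau' .
\end{equation}
Here $O_l$ could be subtracted because it commutes with $D_l$. The integrand is at most $2\Delta_l(\tau-\tau')\|D_l\Psi(\tau')\|$ in magnitude. Equations (\ref{Dsmall}) and (\ref{N}) now give Eq.~(\ref{dyn}).

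\subsection{The Noncompact Limit}\label{secnc}

Adding idle steps to the rings increases $q$ without raising the order of any interaction. We show here that on a planar lattice, at fixed $\kappa$, $\sigma$ and temperature $T$, the free energies per plaquette satisfy
\begin{equation}\label{nc}
|F_q-F_{\mathrm{nc}}|\leq C\,q^{-2/3}
\end{equation}
for large $q$. Here $F_q$ is computed with magnetic energy $\sigma\Phi_q(B)$, and $F_{\mathrm{nc}}$ belongs to noncompact lattice QED, with real $A$ and $\cE$ and magnetic energy $\sigma B^2/2$. The constant is independent of the volume and of the fermion terms, provided the plaquettes have bounded perimeter.

For each neutral set of site occupations $n$, choose an integer solution $\cE^0(n)$ of Gauss's law. Every physical field is uniquely of the form $\cE^0(n)+\sum_p\xi_p\,\partial p$, with $\xi_p\in\Z/q$, or with $\xi_p$ real in the noncompact theory. A Fourier transform in $\xi$ gives wave functions of the $B_p$, on a circle of length $2\pi q$ or on the line. In both cases the electric energy is the same differential operator, with $\xi_p=-i\partial/\partial B_p$. A fermion hop shifts the $\xi_p$ by integers, so the fermion terms have period $2\pi$ in each $B_p$.

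We compare both partition functions $Z$ with $Z_D$, that of the noncompact theory with Dirichlet walls at $|B_p|=5R$. Here $2\pi\leq R<\pi q/5$. The upper bound in Eq.~(\ref{Phi}) and the min-max principle give $Z\geq Z_D$.

For the converse we use IMS localization \cite{simon}. On the circle or the line, choose smooth real functions $\phi_j(B)$ with $\sum_j\phi_j^2=1$ and $\sum_j(\phi_j')^2\leq C/R^2$. We take $\phi_0$ to be supported in $|B|\leq5R$, and each other $\phi_j$ in an interval of length $R$ at a distance $\rho_j\geq4R$ from zero. These intervals overlap a bounded number of times, and we set $\rho_0=0$. With $\phi_{\mathbf{j}}=\prod_p\phi_{j_p}(B_p)$, the product rule gives
\begin{equation}
H=\sum_{\mathbf{j}}\phi_{\mathbf{j}}H\phi_{\mathbf{j}}-\frac{\kappa}{2}\sum_p|\partial p|^2\sum_j\phi_j'(B_p)^2 .
\end{equation}
Cross terms between plaquettes vanish because $\sum_j\phi_j\phi_j'=0$. The last term is at most $C\kappa/R^2$ per plaquette. The map $\Psi\mapsto(\phi_{\mathbf{j}}\Psi)_{\mathbf{j}}$ is an isometry. Apart from this energy shift, min-max therefore bounds $Z$ by the sum of the Dirichlet partition functions of the cells $\mathbf{j}$.

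Each outer interval can be translated by a multiple of $2\pi$ into $[-R,R]$, which changes only the magnetic energy. If $B'$ is the translated coordinate, Eq.~(\ref{Phi}) gives $\Phi_q(B)\geq2\rho_j^2/\pi^2\geq B'^2/2+\rho_j^2/10$. On the central interval, $\Phi_q(B)\geq B^2/2-(5R)^4/24q^2$. The same bounds hold with $B^2/2$ in place of $\Phi_q(B)$. Every translated cell lies inside the Dirichlet box, so for $N_P$ plaquettes
\begin{equation}
0\leq\frac{T}{N_P}\ln\frac{Z}{Z_D}\leq\frac{C\kappa}{R^2}+\frac{\sigma(5R)^4}{24q^2}
+T\ln\sum_je^{-\sigma\rho_j^2/10T}.
\end{equation}
With $R=q^{1/3}$, the first two terms are $O(q^{-2/3})$ and the last is exponentially small in $R^2$. This holds for both theories, which proves Eq.~(\ref{nc}).

\subsection{Observable Consequences}

\subsubsection{Monopoles}

The electric field is read from atom numbers through Eq.~(\ref{shift}). The ring atoms also measure a less familiar quantity. On a planar lattice with $m=1$, Eq.~(\ref{congr}) gives $s_p\equiv q\xi_p \pmod q$. With $\omega=e^{2\pi i/q}$, it follows that
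\begin{equation}
M_p=\sum_s\omega^s\chi_{p,s}^\dagger\chi_{p,s}=e^{2\pi i\xi_p}.
\end{equation}
This operator translates $B_p$ by $2\pi$ and commutes with the electric and fermion terms. It is the lattice monopole operator, which inserts one quantum of flux \cite{bkw}. The monopole correlation function of QED3 is thus a two-point density correlation of the ring atoms.

\subsubsection{Mass Terms}

Since $t_l$ and $v_x$ are arbitrary, both masses discussed in Ref.~\cite{km} are available on the lattice of section \ref{sectri}. A potential difference between sublattices 1 and 2 gives the mass that breaks chiral symmetry, and their density difference is the order parameter. For the other mass, we place sublattice 3 at high energy and let fermions hop to it. Label the three bonds from sublattice 2 to 3, and the three parallel ones from 3 to 1, by $j=0,1,2$. We give them amplitudes $t'\omega^j$ and $t'\omega^{-j}$ respectively, with $q=3$. At the two Dirac points the Bloch factors are proportional to $\omega^{\pm j}$, so sublattice 3 couples only to sublattice 1 at one point and only to sublattice 2 at the other. The two gaps have opposite signs. This is the Haldane mass \cite{haldane}, which induces the Chern-Simons term.

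\subsubsection{Robustness}

The density couplings in Eq.~(\ref{HS}) must be tuned so that they form a perfect square. Mistuning them, or any of the exchange amplitudes, does not violate Gauss's law, since each $N_x$ is still conserved.

The effect on local observables is also controlled. Suppose the error on each link acts on $\Sigma_l$, is diagonal in the occupation numbers, and is bounded by $\eta'(1+E_l^2)$. It then leaves the moment estimates unchanged, and its norm on $\Psi$ is at most $\eta'(y+1)^2$. Equation (\ref{dyn}) holds with $\eta+\eta'$ in place of $\eta$. The same is true for an error of norm $\eta'$ in the exchange terms, if $\lambda$ is chosen to bound the actual amplitudes as well. The precision needed does not grow with the size of the system. Atom loss and direct tunneling between vertices do violate Gauss's law, and we have not analyzed them.

\section{1+1 and 3+1 Dimensions}\label{secother}

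A chain has no plaquettes, and our model reduces to that of Refs.~\cite{zcr,kasper}. Equations (\ref{bracket}) and (\ref{dyn}) hold with $r=0$.

In three dimensions we may use the cubic lattice with $q=4$ and staggered fermions. Alternatively, we may add a vertex at the center of each face and divide the face into four triangles, with the fermions hopping only on the original links. This lattice has $q=3$ and needs three internal states, and Eq.~(\ref{tri}) again places every term on a single bond. Equations (\ref{main}) and (\ref{dyn}) hold in both cases.

The new feature is that $\cZ$ is nontrivial even for $m=1$. In a box it is generated by the surfaces of the cubes. To identify the extra states, we take $\mathbf{k}\in\Z_q^{N_P}$ and define $V_{\mathbf{k}}=\omega^{-\mathbf{k}\cdot\mathbf{s}}V$. Equation (\ref{action}) gives
\begin{equation}
W_pV_{\mathbf{k}}=V_{\mathbf{k}}\,e^{i(B_p+2\pi k_p)/q},
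\end{equation}
and the other terms are unchanged. Choose one $\mathbf{k}$ for each character of $\cZ$. The functions $\omega^{-\mathbf{k}\cdot\mathbf{s}}$ then form an orthogonal basis on every coset $\cS(\cE)$. Thus $H_\infty$ is a direct sum of copies of $\HQ$, each with a fixed background flux $2\pi k_p$. These backgrounds describe static Dirac monopoles. They are distinguished by the conserved products $T_c=\prod_{p\in c}W_p^{\pm1}$ over the oriented faces of each cube $c$.

The background-free theory is the sector $T_c=1$. It must be selected in the initial state, since an unrestricted thermal ensemble would include the other sectors. One way is to start from a Fock state $\ket{\cE,\mathbf{s},n}$ and measure the $T_c$, which leaves $V_{\mathbf{k}}\ket{\cE,n}$ with a known $\mathbf{k}$. The one-body phase $\omega^{\mathbf{k}\cdot\mathbf{s}}$ converts this to $V\ket{\cE,n}$ for every outcome. This measurement involves several atoms at once, and it is not needed in the plane.

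\section{Summary and Outlook}\label{seccon}

We have shown that the magnetic energy of lattice QED with dynamical fermions can be obtained exactly from two-body collisions. Its strength is that of a single collision term, multiplied by the number of ring atoms. Accuracy is improved by adding atoms to the links, with no weakening of the simulated couplings and with a local error that is independent of the volume. In the plane, the same family of models approaches the thermodynamics of noncompact QED3.

Our results concern the lattice Hamiltonian (\ref{HS}). Its exchange terms are of the type demonstrated in Ref.~\cite{mil}, but we have not designed the trapping potentials or identified a mixture with the required density couplings. That is the natural next step. It would also be valuable to find a non-Abelian version. The ring atom works by taking a $q$th root of the plaquette holonomy, which for $U(1)$ is a smooth function on a finite cover of the group. For $SU(N)$ such a root has branch points, so an exact construction will need a further idea.

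\end{document}
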